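\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{Sharp rates for optimal stopping with signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer, Hager, Riedel and Schoenmakers showed that an optimal stopping problem can be solved, in the limit, by stopping when a linear functional of the signature reaches a threshold. We study the loss caused by truncating the signature at level $N$. Let the underlying process and the payoff be $\alpha$-H\"older, $0<\alpha<1$, and let the gap between the Snell envelope and the payoff be a Lipschitz function of the past. For the Skorokhod metric, the worst-case loss is exactly of order $N^{-\alpha}$. For the uniform metric this rate is false: the loss lies between $N^{-\alpha}(\log N)^{\alpha/2}$ and $N^{-\alpha}(\log N)^{3\alpha/2}$. Adding a periodic clock to the path restores the exact order $N^{-\alpha}$. These results hold for any modulus of continuity, whereas without a modulus the convergence can be arbitrarily slow. For Lipschitz payoffs of a fractional Brownian motion with $H\le 1/2$ we obtain the rate $N^{-H}$ up to logarithms.
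\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{signature} of a path is the sequence of its iterated integrals. Its linear functionals form an algebra that separates time-augmented paths, so they play the part of polynomials on path space. For this reason they are widely used to parametrize strategies in non-Markovian control problems. Every computation truncates the signature at some level $N$, and the number of coefficients grows exponentially with $N$. One therefore wants to know how large $N$ has to be.

This paper addresses that question for \emph{optimal stopping}, in the setting of Bayer, Hager, Riedel and Schoenmakers \cite{BHRS}. Let $X$ be a continuous $\R^d$-valued process on $[0,1]$ with $X_0=0$, such that $(t,X_t)$ has a geometric rough path lift with signature $\hat\X^{<\infty}$. Let $Y$ be a continuous process adapted to the filtration of the rough path, with $\E\|Y\|_\infty<\infty$. Put
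\[
 V\coloneqq\sup_{\tau}\E[Y_{\tau\wedge1}],\qquad
 V_N\coloneqq\sup_{\deg(l)\le N}\E[Y_{\tau_l\wedge 1}],\qquad
 \tau_l\coloneqq\inf\{t\in[0,1]:\langle l,\hat\X^{<\infty}_{0,t}\rangle\ge1\},
\]
where $\tau$ ranges over all stopping times. The main theorem of \cite{BHRS}, Theorem~1.1 there, says that $V_N\to V$. Its proof approximates a measurable stopping policy by a continuous one and then applies the Stone--Weierstrass theorem, so it gives no rate. The later approximation theorems for primal and dual stopping \cite{BPS}, for stochastic control \cite{BBHRN}, and in $L^p$ \cite{CP} are also qualitative.

Rates in $N$ have recently been found for functionals of a special form. Horvath, Su, Su, Wang and Zhang \cite{HSSWZ} obtain minimax $L^2$-rates for integrals of smooth functions along an It\^o diffusion. Abi Jaber, Bastide, P\'echeul and Rey \cite{ABPR} treat Brownian signature expansions whose coefficients satisfy a growth condition. Neither form is available for a general Snell envelope, and to our knowledge no rate for $V-V_N$ has been proved.

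Some further assumption is needed, since under the hypotheses of \cite{BHRS} the convergence can be arbitrarily slow (Corollary~\ref{cor:slow}). We assume a modulus of continuity. Write $x^t\coloneqq x_{\cdot\wedge t}$ for a stopped path and $\|\cdot\|_\alpha$ for the H\"older seminorm. The uniform and Skorokhod metrics on continuous paths are
\[
 \varrho_\infty(x,y)\coloneqq\|x-y\|_\infty,\qquad
 \varrho_S(x,y)\coloneqq\inf_\lambda\big(\|\lambda-\id\|_\infty+\|x-y\circ\lambda\|_\infty\big),
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$. Fix a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu(1)=1$. The main case is $\mu(r)=r$. Let $U$ be the Snell envelope of $Y$ and $G\coloneqq U-Y$. For $\varrho\in\{\varrho_S,\varrho_\infty\}$ consider the condition
\begin{equation}\label{eq:reg}
 \text{for every $t$,}\quad G_t=g_t(X^t)\ \text{a.s.\ for some $g_t$ with}\quad |g_t(x)-g_t(y)|\le\mu(\varrho(x,y)).
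\end{equation}
Lipschitz functions of the current value and the running maximum are Lipschitz for $\varrho_S$, while time averages are Lipschitz for $\varrho_\infty$. We make no Markov or semimartingale assumption. For $\alpha\in(0,1)$ define the worst-case loss
\[
 \mathcal E_N(\varrho)\coloneqq\sup\big\{V-V_N\ :\ \|X\|_\alpha\le1\text{ and }\|Y\|_\alpha\le1\text{ a.s., and \eqref{eq:reg} holds}\big\}.
\]

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $\alpha$ and $d$, such that for all $N\ge2$
\begin{gather}
 c\,\mu(N^{-\alpha})\le\mathcal E_N(\varrho_S)\le C\,\mu(N^{-\alpha}),\label{eq:main-S}\\
 c\,\mu\big(N^{-\alpha}(\log N)^{\alpha/2}\big)\le\mathcal E_N(\varrho_\infty)\le C\,\mu\big(N^{-\alpha}(\log N)^{3\alpha/2}\big).\label{eq:main-U}
\end{gather}
\end{theorem}

The upper bounds are proved in Proposition~\ref{prop:upper}, which also allows unbounded H\"older norms. The lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:log}.

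For $\mu(r)=r$, a comparison of the number of signature coordinates with the metric entropy of the H\"older ball suggests the rate $N^{-\alpha}$ in both metrics. By \eqref{eq:main-U} this is false for the uniform metric. We do not determine the exact power of the logarithm there. We show instead that it can be removed by changing the time augmentation. For $\kappa>0$ define the \emph{periodic clock}
\begin{equation}\label{eq:clock}
 w_t\coloneqq\big(\dist(\kappa t,\Z),\ \dist(\kappa t+\tfrac14,\Z)-\tfrac14\big).
\end{equation}
Let $V^w_N$ and $\mathcal E^w_N$ be defined as above, but with the signature of $(t,X_t,w_t)$ in $\tau_l$. Since $w$ is Lipschitz, this path has a canonical lift \cite[Section~9.4]{FV}.

\begin{theorem}\label{thm:clock}
There are constants $c_0,c,C>0$, depending only on $\alpha$ and $d$, such that with $\kappa=c_0N$
\[
 c\,\mu(N^{-\alpha})\le\mathcal E^w_N(\varrho_\infty)\le C\,\mu(N^{-\alpha}),\qquad N\ge2 .
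\]
\end{theorem}

This is also contained in Propositions~\ref{prop:upper} and~\ref{prop:lower}. In concrete models, \eqref{eq:reg} follows from assumptions on the payoff alone. For fractional Brownian motion with $H\le1/2$ and any Lipschitz path-dependent payoff, Proposition~\ref{prop:fbm} gives
\[
 V-V_N\le C\,N^{-H}(\log N)^{(1+3H)/2}.
\]

The upper bounds rest on a quantitative substitute for the Stone--Weierstrass theorem, Proposition~\ref{prop:sep}. To resolve a path at $n$ time points one could multiply $n$ localized time averages, each of degree $n$, but this uses level about $n^2$. Instead we evaluate the path at $n$ random times whose joint density is a polynomial of total degree close to $n$.

Several ingredients are classical. Squared kernels of bounded spectrum go back to Jackson; see \cite{NS} for higher dimensions. Our dyadic allocation of timing errors, and the power $3/2$ that it produces, parallel the binary tree mechanism of differential privacy \cite{DNPR,CSS}. That mechanism is optimal in its own setting \cite{BDL}, which does not imply optimality here. The lower bounds use Warren's method of counting sign patterns \cite{War,GJ}, together with a count of reduced monomials in the spirit of \cite{Smo}.

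\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the facts we need about signatures and Snell envelopes. The separation result is proved in Section~\ref{sec:sep} and applied to stopping rules in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds. Fractional Brownian motion and path-dependent diffusions are treated in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We use the maximum norm on $\R^d$. Let $\mathcal B$ be the set of paths $x\colon[0,1]\to\R^d$ with $x_0=0$ and $\|x\|_\alpha\le1$. Until Section~\ref{sec:examples}, the constants $c,C$ depend only on $\alpha$ and $d$. In Sections~\ref{sec:sep} and~\ref{sec:upper} they can be chosen uniformly for $\alpha$ in compact subsets of $(0,1)$. By concavity, $\mu$ is subadditive, $\mu(ar)\le a\mu(r)$ for $a\ge1$, and $r\le\mu(r)$ for $r\le1$.

\subsection{Polynomial functionals of the path}
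A linear functional $l$ is a finite linear combination of words, and $\deg(l)$ is the length of its longest word. The letter $1$ corresponds to time. We use two standard facts, see \cite[Section~2]{BHRS}. By the shuffle identity, a product of linear functionals of degrees $k$ and $k'$ is a linear functional of degree at most $k+k'$. Moreover, $\int_0^t\langle l,\hat\X^{<\infty}_{0,s}\rangle\,ds=\langle l1,\hat\X^{<\infty}_{0,t}\rangle$, so integration in time raises the degree by one.

Let $\Delta\coloneqq\{0\le s_1\le\dots\le s_{n-1}\le1\}$, with the conventions $s_0=0$ and $s_n=1$.

\begin{lemma}\label{lem:poly}
For every polynomial $p$ of total degree $k$ there is an $l$ with $\deg(l)\le k+n$ such that
\[
 \int_\Delta p\big(t,s,X^t_{s_1},\dots,X^t_{s_n}\big)\,ds=\langle l,\hat\X^{<\infty}_{0,t}\rangle\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is a monomial. Split $\Delta$ according to the number $j$ of indices $i<n$ with $s_i\le t$. For $i>j$ we have $X^t_{s_i}=X_t$, so integrating out $s_{j+1},\dots,s_{n-1}$ gives a polynomial in $(t,X_t)$ and raises the degree by at most $n-1-j$. The remaining factor is a $j$-fold iterated time integral over $[0,t]$ of monomials in $(s,X_s)$. The two facts above give the claim.
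\end{proof}

\subsection{Dyadic coefficients}
Let $n=2^m$ with $m\ge1$. Let $\mathcal I_j$ be the set of dyadic intervals of length $2^{-j}$ in $[0,1]$, and $\mathcal I\coloneqq\bigcup_{0\le j<m}\mathcal I_j$. For $I=[a,b]\in\mathcal I$, let $\Lambda_I$ be the symmetric tent of height one with base $I$, and put
\[
 \beta_I(f)\coloneqq f\big(\tfrac{a+b}2\big)-\tfrac12\big(f(a)+f(b)\big).
\]
If $f(0)=0$, then
\begin{equation}\label{eq:schauder}
 f(u)=uf(1)+\sum_{I\in\mathcal I}\beta_I(f)\Lambda_I(u)
\end{equation}
at the grid points $u=i/n$, and everywhere if $f$ is affine between them. The derivatives $\Lambda_I'$ are orthogonal in $L^2[0,1]$, and $\|\Lambda_I'\|_2^2=4/|I|$.

\subsection{The Snell envelope}
We augment the filtration $(\F_t)$ so that it satisfies the usual conditions. This does not change $V$, because $Y$ is continuous. The upper bounds below also hold for any larger filtration satisfying the usual conditions.

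The Snell envelope $U_t=\operatorname{ess\,sup}_{t\le\tau\le1}\E[Y_\tau\,|\,\F_t]$ is a right-continuous supermartingale with $\E[U_0]=V$. The time $\tau^*\coloneqq\inf\{t:G_t=0\}\le1$ satisfies $G_{\tau^*}=0$, and $U_{\cdot\wedge\tau^*}$ is a martingale; see \cite[Theorem~2.2]{PS}. Hence, for every stopping time $\tau\le1$,
\begin{equation}\label{eq:loss}
 V-\E[Y_\tau]=\E\big[G_{\tau\wedge\tau^*}+Y_{\tau\wedge\tau^*}-Y_\tau\big].
\end{equation}

\section{Separation of paths by the truncated signature}\label{sec:sep}

Throughout this section $n=2^m$ and $\delta\in(0,1]$. For $s\in\Delta$, let $\phi_s\colon[0,1]\to[0,1]$ be the function that is affine between grid points and satisfies $\phi_s(i/n)=s_i$. We first construct a polynomial density under which $\phi_s$ is close to the identity.

\begin{lemma}\label{lem:times}
There are a closed set $Q\subset\Delta$ and a polynomial $q$ of degree at most $C(n+m^{3/2}/\delta)$ such that
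\[
 \int_\Delta q^2\,ds=1,\qquad\int_{\Delta\setminus Q}q^2\,ds\le\frac1{50},
\]
and such that $\frac12\le\phi_s'\le\frac32$ and $\|\phi_s-\id\|_\infty\le\delta/2$ for all $s\in Q$.
\end{lemma}

\begin{proof}
For $0\le j<m$ put
\[
 a_j\coloneqq\min\Big\{\frac{\delta}{2m},\ \frac{2^{-j}2^{-(m-j)/2}}{10}\Big\}.
\]
Then
\[
 \sum_ja_j\le\frac\delta2,\qquad\sum_j2^ja_j\le\frac14,\qquad S\coloneqq\sum_ja_j^{-2}\le\frac{4m^3}{\delta^2}+100n^2 .
\]
By \eqref{eq:schauder}, the numbers $c_I\coloneqq\beta_I(\phi_s)$ are affine coordinates for $s\in\R^{n-1}$. Let $Q$ be the box given by $|c_I|\le a_j$ for all $j$ and $I\in\mathcal I_j$. The first two inequalities give the stated bounds on $\phi_s$, and in particular $Q\subset\Delta$. Define
\[
 q_0\coloneqq\mathrm{const}\cdot\mathbf 1_Q\prod_j\prod_{I\in\mathcal I_j}\cos\Big(\frac{\pi c_I}{2a_j}\Big),\qquad\|q_0\|_{L^2(\Delta)}=1 .
\]
This function is Lipschitz. We will project it onto polynomials.

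Take the gaps $v_i=s_i-s_{i-1}$, $1\le i<n$, as coordinates, write $\partial_i=\partial/\partial v_i$, and consider the nonnegative quadratic form
\[
 \mathcal D(f)\coloneqq\int_\Delta\Big(\sum_iv_i(\partial_if)^2-\Big(\sum_iv_i\partial_if\Big)^2\Big).
\]
It belongs to the Jacobi operator $Lf=-\sum_{i,k}\partial_i\big((v_i\delta_{ik}-v_iv_k)\partial_kf\big)$, see \cite{DX}. Integration by parts produces no boundary terms, since the coefficient matrix annihilates the normal on each face. If $f$ is a homogeneous polynomial of degree $k$, then $Lf=k(k+n-1)f$ plus terms of lower degree. Thus the orthogonal polynomials of degree $k$ on $\Delta$ are eigenfunctions with eigenvalue at least $k^2$. Bessel's inequality for $\mathcal D$ shows that the $L^2$-projection $q_1$ of $q_0$ onto polynomials of degree at most $K$ satisfies
\begin{equation}\label{eq:bessel}
 \|q_0-q_1\|_2^2\le\mathcal D(q_0)/K^2 .
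\end{equation}

Now $2c_I$ is the sum of the gaps in the left half of $I$ minus the sum of those in the right half, where the last gap is $1-\sum_{i<n}v_i$. Hence $\sum_{I\in\mathcal I_j}(\partial_ic_I)^2\le1$ for all $i$ and $j$. The functions $\partial q_0/\partial c_I$ are mutually orthogonal, with squared norm $\pi^2/(4a_j^2)$ for $I\in\mathcal I_j$. Therefore $\|\partial_iq_0\|_2^2\le\pi^2S/4$. Since $v_i\le3/(2n)$ on $Q$, we obtain $\mathcal D(q_0)\le3\pi^2S/8\le4S$.

With $K=20\sqrt S$, \eqref{eq:bessel} gives $\|q_0-q_1\|_2^2\le1/100$. So $\|q_1\|_2^2\ge99/100$ and $\int_{\Delta\setminus Q}q_1^2\le1/100$, and we can take $q=q_1/\|q_1\|_2$.
\end{proof}

Next we approximate smoothed indicator functions by polynomials, with constants that do not depend on the dimension. We use the unitary Fourier transform with kernel $e^{-i\nu\cdot z}$.

\begin{lemma}\label{lem:read}
Let $\|\cdot\|$ be a norm on $\R^k$ with dual norm $\|\cdot\|_*$. Let $\chi\in L^2(\R^k)$ be real with $\|\chi\|_2=1$ and $M\coloneqq\int\|\nu\|_*|\hat\chi(\nu)|^2d\nu<\infty$. For every Borel set $O\subset\R^k$ there is a polynomial $P$ of degree at most $C(1+M)$, with $C$ absolute, such that
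\[
 \Big|P(y)-\int\mathbf 1_O(y+z)\chi(z)^2\,dz\Big|\le\frac1{10}\qquad\text{whenever }\|y\|\le1 .
\]
\end{lemma}

\begin{proof}
Let $K=10^4M$ and $\hat\chi_1=\hat\chi\,\mathbf 1_{\{\|\nu\|_*\le K\}}$. The function $\chi_1$ is real, and Markov's inequality gives $\|\chi-\chi_1\|_2\le1/100$. Hence $\|\chi^2-\chi_1^2\|_1\le1/50$.

The function $f(y)\coloneqq\int_O\chi_1(z-y)^2dz$ is entire, and by Plancherel's theorem $|f(y+iy')|\le e^{2K\|y'\|}$. So $|f(uy)|\le e^{4K}$ if $\|y\|\le1$ and $u\in\mathbb C$, $|u|\le2$. By Cauchy's estimate, the Taylor polynomial $P$ of $f$ at $0$ of degree $r$ satisfies $|P(y)-f(y)|\le e^{4K}2^{-r}$ for $\|y\|\le1$. This is at most $1/20$ for some $r\le C(1+M)$.
\end{proof}

The main result of this section combines the two lemmas.

\begin{proposition}\label{prop:sep}
There is a constant $C_0=C_0(\alpha)$ with the following property. Call $(t,x),(t',x')\in[0,1]\times\mathcal B$ \emph{close} if $|t-t'|\le2/n$ and there is an increasing homeomorphism $\lambda$ of $[0,1]$ with
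\[
 \|\lambda-\id\|_\infty\le\delta,\qquad\|x-x'\circ\lambda\|_\infty\le C_0n^{-\alpha}.
\]
Let $A,B\subset[0,1]\times\mathcal B$, and assume that no point of $A$ is close to a point of $B$. Then there is a polynomial $p$ of degree at most $C(n+m^{3/2}/\delta)$ such that
\[
 \int_\Delta p(t,s,x_{s_1},\dots,x_{s_n})\,ds
\]
is larger than $1$ for $(t,x)\in A$ and smaller than $1$ for $(t,x)\in B$.
\end{proposition}

\begin{proof}
Consider the vector
\[
 y(t,x,s)\coloneqq\big(t,\ x_1,\ (\beta_I(x\circ\phi_s))_{I\in\mathcal I}\big),
\]
which is linear in $(t,x_{s_1},\dots,x_{s_n})$. Group its coordinates into blocks: one block for $t$, one for each component of $x_1$, and one of size $2^j$ for each component of the coefficients with $I\in\mathcal I_j$. Let $\|y\|$ be the maximum of the $\ell^{1/\alpha}$-norms of the blocks. We have $|\beta_I(x\circ\phi_s)|\le|\phi_s(I)|^\alpha$ and $\sum_{I\in\mathcal I_j}|\phi_s(I)|=1$. Therefore
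\begin{equation}\label{eq:ball}
 \|y(t,x,s)\|\le1\qquad\text{for all }(t,x)\in[0,1]\times\mathcal B\text{ and all }s\in\Delta .
\end{equation}
It matters that this holds outside $Q$ as well. The dual norm is the sum of the $\ell^{1/(1-\alpha)}$-norms of the blocks.

Let $W$ be the open box centred at $0$ with half-width $1/n$ in the coordinate $t$, half-width $n^{-\alpha}$ in the coordinates of $x_1$, and half-width
\[
 b_j\coloneqq n^{-\alpha}2^{-(1-\alpha)(m-j)/2}
\]
in the coordinates with $I\in\mathcal I_j$. Let $\chi$ be a tensor product of rescaled copies of one fixed smooth bump, supported in $W$, with $\|\chi\|_2=1$. Under the law $|\hat\chi|^2d\nu$, a coordinate of half-width $b$ has $L^{1/(1-\alpha)}$-norm at most $C/b$. By Jensen's inequality in each block,
\[
 M\le C\Big(n+\sum_{j<m}\frac{2^{j(1-\alpha)}}{b_j}\Big)=Cn\Big(1+\sum_{j<m}2^{-(1-\alpha)(m-j)/2}\Big)\le Cn .
\]

Take $Q$ and $q$ from Lemma~\ref{lem:times}. Let $O$ be the union of the open sets $y(t,x,s)+W$ over $(t,x)\in A$ and $s\in Q$. We claim that $y(t',x',s')+W$ is disjoint from $O$ if $(t',x')\in B$ and $s'\in Q$.

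Otherwise $y(t,x,s)-y(t',x',s')\in2W$ for some $(t,x)\in A$ and $s\in Q$. Then $|t-t'|\le2/n$. By \eqref{eq:schauder}, the function $f=x\circ\phi_s-x'\circ\phi_{s'}$ is bounded on the grid by $2n^{-\alpha}+2\sum_jb_j$. Between neighbouring grid points it varies by at most $2(3/(2n))^\alpha$. So $\|f\|_\infty\le C_0n^{-\alpha}$ for a suitable $C_0$. With $\lambda=\phi_{s'}\circ\phi_s^{-1}$ we have $x-x'\circ\lambda=f\circ\phi_s^{-1}$ and $\|\lambda-\id\|_\infty=\|\phi_{s'}-\phi_s\|_\infty\le\delta$. Thus the two points are close, a contradiction.

Let $P$ be given by Lemma~\ref{lem:read}. By \eqref{eq:ball}, $P(y(t,x,s))$ always lies in $[-0.1,1.1]$. For $s\in Q$ it is at least $0.9$ on $A$ and, by the claim, at most $0.1$ on $B$. Hence $\int_\Delta q(s)^2P(y(t,x,s))\,ds$ is at least $0.88$ on $A$ and at most $0.12$ on $B$. Take $p=2q^2\cdot(P\circ y)$.
\end{proof}

\section{Upper bounds for signature stopping times}\label{sec:upper}

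We now separate the stopping region from the region where $G$ is not small. Put
\[
 \xi\coloneqq\max\{\|X\|_\alpha,\|Y\|_\alpha\},\qquad\xi^*\coloneqq\sup_{t\in[0,1]}\E[\xi\,|\,\F_t]\ge\xi .
\]

\begin{proposition}\label{prop:upper}
Assume $\E[\xi]<\infty$ and \eqref{eq:reg}. For all $N\ge2$ and $R\ge1$,
\begin{equation}\label{eq:upper}
 V-V_N\le CR\,\mu(r_N)+2\,\E\big[\xi^*\mathbf 1_{\{\xi^*>R\}}\big]
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $\varrho=\varrho_S$ and $r_N=N^{-\alpha}$;
\item $\varrho=\varrho_\infty$ and $r_N=N^{-\alpha}(\log N)^{3\alpha/2}$;
\item $\varrho=\varrho_\infty$ and $r_N=N^{-\alpha}$, with $V_N$ replaced by $V_N^w$. Here $\kappa=c_0N$ for a suitable $c_0=c_0(\alpha,d)\in(0,1]$.
\end{enumerate}
\end{proposition}

Taking $R=1$ gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:clock}.

\begin{proof}
Any stopping time loses at most $\E[\xi]$, so we may assume that $N$ is large.

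\emph{Step 1: regularity in time.} Let $t\le s$. Comparing a stopping time $\tau\ge t$ with $\tau\vee s$ gives
\[
 0\le U_t-\E[U_s\,|\,\F_t]\le(s-t)^\alpha\xi^*,
\]
and therefore $|G_t-\E[G_s\,|\,\F_t]|\le2(s-t)^\alpha\xi^*$. Since $\varrho(X^s,X^t)\le(s-t)^\alpha\xi$, condition \eqref{eq:reg} and Jensen's inequality give
\[
 |\E[G_s\,|\,\F_t]-g_s(X^t)|\le\mu\big((s-t)^\alpha\xi^*\big).
\]
Let $\Omega_0$ be the event $\{\xi^*\le R\}$ with a suitable null set removed. On $\Omega_0$ we then have
\[
 |G_t-g_s(X^t)|\le3R\,\mu\big((s-t)^\alpha\big)
\]
for all rational $t\le s$. By right-continuity this extends to all $t\le s$ with $s$ rational. If $|t-t'|\le2/n$, we can choose a rational $s\in[t\vee t',1]$ within $3/n$ of both times. Thus, for $\omega,\omega'\in\Omega_0$,
\begin{equation}\label{eq:G-close}
 |G_t(\omega)-G_{t'}(\omega')|\le18R\,\mu(n^{-\alpha})+\mu\big(\varrho(X^t(\omega),X^{t'}(\omega'))\big).
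\end{equation}

\emph{Step 2: choice of parameters.} In cases (1) and (2) let $Z=X/R$, and in case (3) let $Z=(X/R,\kappa^{-\alpha}w)$. On $\Omega_0$, all stopped paths of $Z$ belong to $\mathcal B$, in dimension $d$ or $d+2$. Take $\delta=n^{-\alpha}$ in case (1), $\delta=1/n$ in case (2), and $\delta=1$ in case (3). Let $n$ be the largest power of two for which Proposition~\ref{prop:sep} and Lemma~\ref{lem:poly} give a linear functional of degree at most $N$. Then $n\ge c_1N$ in cases (1) and (3), and $n\ge c_1N(\log N)^{-3/2}$ in case (2). In all cases $n^{-\alpha}\le Cr_N$.

We claim that, if $\omega,\omega'\in\Omega_0$ and $(t,Z^t(\omega))$ is close to $(t',Z^{t'}(\omega'))$, then
\begin{equation}\label{eq:rho-close}
 \varrho(X^t(\omega),X^{t'}(\omega'))\le CRr_N .
\end{equation}
In case (1) this is immediate from the definition of $\varrho_S$. In case (2), a time change of size $1/n$ moves a path in $\mathcal B$ by at most $n^{-\alpha}$, and the claim follows.

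In case (3), choose $c_0\le 1$ with $C_0(c_0/c_1)^\alpha<1/4$. Put $a(u)=u\wedge t$ and $b(u)=\lambda(u)\wedge t'$, where $\lambda$ comes from the definition of closeness. Then $|w_{a(u)}-w_{b(u)}|\le C_0(\kappa/n)^\alpha<1/4$ for all $u$. On the other hand, \eqref{eq:clock} shows that $|w_a-w_b|\ge1/4$ whenever $|a-b|=1/(2\kappa)$. Since $a(0)=b(0)$, continuity forces $|a(u)-b(u)|<1/(2\kappa)$ for all $u$. Therefore
\begin{align*}
 |X^t_u(\omega)-X^{t'}_u(\omega')|
 &\le|X_{a(u)}(\omega)-X_{b(u)}(\omega')|+|X_{b(u)}(\omega')-X_{u\wedge t'}(\omega')|\\
 &\le C_0Rn^{-\alpha}+R\Big(\frac1{2\kappa}+\frac2n\Big)^\alpha ,
\end{align*}
which proves \eqref{eq:rho-close}.

\emph{Step 3: the stopping rule.} By \eqref{eq:G-close} and \eqref{eq:rho-close}, the values of $G$ at close points differ by at most $\varepsilon\coloneqq CR\mu(r_N)$. So Proposition~\ref{prop:sep} applies to
\[
 A=\{(t,Z^t(\omega)):\omega\in\Omega_0,\ G_t(\omega)=0\},\qquad
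 B=\{(t,Z^t(\omega)):\omega\in\Omega_0,\ G_t(\omega)>\varepsilon\}.
\]
With Lemma~\ref{lem:poly} we obtain an $l$ of degree at most $N$ with the following property on $\Omega_0$. Its value on the signature at time $t$ is larger than $1$ if $G_t=0$, and smaller than $1$ if $G_t>\varepsilon$.

The first inequality gives $\tau_l\le\tau^*$ on $\Omega_0$. By continuity the functional is at least $1$ at time $\tau_l$, so the second gives $G_{\tau_l}\le\varepsilon$ on $\Omega_0$. Outside $\Omega_0$, the integrand in \eqref{eq:loss} is at most $2\xi^*$, because $G_t\le\E[\xi\,|\,\F_t]$. Applying \eqref{eq:loss} to $\tau_l\wedge1$ proves \eqref{eq:upper}.
\end{proof}

\begin{remark}
Apart from its H\"older regularity, the proof uses only that the components of $X$ are linear functionals of the signature. In \eqref{eq:reg} and in $\xi$ we may therefore replace $X_t$ by the vector of all signature coordinates of levels $1$ to $k$. The degree in Lemma~\ref{lem:poly} grows by a factor of at most $k$, so \eqref{eq:upper} holds with constants depending on $k$. This covers payoffs that depend on the L\'evy area.
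\end{remark}

\section{Lower bounds}\label{sec:lower}

We construct problems in which the optimal decision is an arbitrary label attached to the first half of the path. If the signature stopping times realize too few labellings, one of these problems is hard for all of them.

Let $\Gamma\subset\mathcal B$ be a finite set of paths that are constant on $[1/2,1]$. Suppose that, for each $x\in\Gamma$, the interval $[0,3/4]$ is divided into $J$ subintervals on which $x$ is affine. Parametrize the $i$-th subinterval affinely by $u\in[0,1]$. By Chen's identity, the value of $l$ on the signature is then a polynomial $p_{l,x,i}(u)$, of degree at most $N$ if $\deg(l)\le N$. Let
\[
 D\coloneqq\dim\big\{(p_{l,x,i})_{x\in\Gamma,\,i\le J}:\deg(l)\le N\big\}.
\]

\begin{lemma}\label{lem:count}
There is an absolute constant $c_*>0$ with the following property. If $N\ge2$, the paths in $\Gamma$ have mutual $\varrho$-distance at least $r\in(0,1]$, and
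\begin{equation}\label{eq:count}
 D\big(N\log N+\log(J|\Gamma|)\big)\le c_*|\Gamma|,
\end{equation}
then $\mathcal E_N(\varrho)\ge\mu(r)/32$. The same holds for $\mathcal E_N^w$ if $w$ is included in the signature and is affine on the subintervals.
\end{lemma}

\begin{proof}
We use two results from real algebraic geometry.
\begin{itemize}
\item By quantifier elimination \cite[Theorem~14.16]{BPR}, the condition that $\sum_{j\le N}a_ju^j\ge1$ for some $u\in[0,1]$ is determined by the signs of at most $N^{CN}$ fixed polynomials in $(a_0,\dots,a_N)$, of degree at most $N^C$. Here $C$ is absolute.
\item By Warren's theorem \cite{War}, in the form of \cite[Corollary~2.1]{GJ}, any $M\ge D$ polynomials of degree at most $S$ in $D$ real variables realize at most $(8eSM/D)^D$ sign patterns in $\{-,0,+\}^M$.
\end{itemize}
Let $f_l(x)$ be the indicator that $\tau_l\le3/4$ on the path $x$. It equals $1$ exactly when some $p_{l,x,i}$ reaches $1$ on $[0,1]$. The coefficients of these polynomials are linear in $D$ real parameters. So the two results bound the number of distinct functions $f_l$ on $\Gamma$ by $(N^{C'N}J|\Gamma|)^D$, with $C'$ absolute. For small $c_*$ this is at most $e^{|\Gamma|/10}$.

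By Hoeffding's inequality, a uniformly random $f\colon\Gamma\to\{0,1\}$ agrees with a given function on more than three quarters of $\Gamma$ with probability at most $e^{-|\Gamma|/8}$. Hence there is an $f$ that agrees with every $f_l$ on at most three quarters of $\Gamma$.

Let $X$ be uniformly distributed on $\Gamma$, let $\varepsilon=\mu(r)/8$, and set
\begin{equation}\label{eq:payoff}
 Y_t\coloneqq\varepsilon\Big(f(X)\Lambda_{[1/2,3/4]}(t)+(1-f(X))\Lambda_{[3/4,1]}(t)\Big).
\end{equation}
Since $X$ is known at time $1/2$, the process $Y$ is adapted and $V=\varepsilon$. It is $1$-Lipschitz, so $\|Y\|_\alpha\le1$. For $t\le1/2$ we have $G_t=\varepsilon$. For $t>1/2$ we have $X^t=X$ and $G_t=\gamma_t(X)$ for a function $\gamma_t\colon\Gamma\to[0,\varepsilon]$. Then \eqref{eq:reg} holds with $g_t(x)=\min_{y\in\Gamma}\big(\gamma_t(y)+\mu(\varrho(x,y))\big)$.

Finally, $Y_{\tau_l\wedge1}=0$ unless $f_l(X)=f(X)$. Thus $V_N\le3\varepsilon/4$.
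\end{proof}

In the following constructions only the first component of the path is nonzero.

\begin{proposition}\label{prop:lower}
For $N\ge2$, both $\mathcal E_N(\varrho_S)$ and $\mathcal E^w_N(\varrho_\infty)$ are at least $c\,\mu(N^{-\alpha})$.
\end{proposition}

\begin{proof}
Let $\Gamma$ consist of the $2^n$ paths made of $n$ consecutive tents on $[0,1/2]$, each with base length $1/(2n)$ and height $\pm\eta$, where $\eta=\frac12(2n)^{-\alpha}$. Then $\Gamma\subset\mathcal B$.

Suppose that $x,y\in\Gamma$ and $\|x-y\circ\lambda\|_\infty<\eta/2$. Since $x$ vanishes between its peaks, $\lambda$ maps the $n$ peak times of $x$ into distinct components of $\{|y|>\eta/2\}$. There are exactly $n$ components and $\lambda$ preserves their order, so the signs agree and $x=y$. Thus distinct paths have distance at least $\eta/2$ in both metrics.

With or without $w$, we have $D\le(d+3)^{N+1}$ and can take $J\le C(n+N)$. So \eqref{eq:count} holds if $n$ is a sufficiently large fixed multiple of $N$, and Lemma~\ref{lem:count} gives the claim.
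\end{proof}

\begin{corollary}\label{cor:slow}
For every sequence $\varepsilon_N\to0$ there is a stopping problem with $\|X\|_\alpha\le1$ and $\|Y\|_\alpha\le1$ such that $V-V_N\ge\varepsilon_N$ for all large $N$.
\end{corollary}

\begin{proof}
Choose $N_1<N_2<\cdots$ with $\varepsilon_N\le2^{-k-6}$ for $N>N_k$. Let $\Gamma_k$ and $f_k$ be the paths and the labelling obtained above for level $N_k$. The sets $\Gamma_k$ are disjoint. With probability $2^{-k}$ let $X$ be uniform on $\Gamma_k$, and use \eqref{eq:payoff} with $f=f_k$ and $\varepsilon=1/8$. For $N_k<N\le N_{k+1}$, the loss on the event $\{X\in\Gamma_{k+1}\}$ gives $V-V_N\ge2^{-k-1}/32\ge\varepsilon_N$.
\end{proof}

To gain a logarithm in the uniform metric, we encode the label in the \emph{positions} of identical tents. The signature depends polynomially on these positions. On a suitable grid of positions, the polynomials that occur span only a small fraction of all functions.

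\begin{proposition}\label{prop:log}
For $N\ge2$ we have $\mathcal E_N(\varrho_\infty)\ge c\,\mu\big(N^{-\alpha}(\log N)^{\alpha/2}\big)$.
\end{proposition}

\begin{proof}
Since $\mathcal E_N$ is nonincreasing, we may assume that $N$ is large. Let $m$ be the least integer with $m2^m\ge8N$, and put $n=2^m$ and $\sigma=1/(n\sqrt m)$. Then $\sigma\ge c\sqrt{\log N}/N$.

\emph{Step 1: the paths.} Let $\mathcal K$ be the set of integer vectors $k=(k_I)_{I\in\mathcal I}$ with $0\le k_I<2^{m-j}$ for $I\in\mathcal I_j$. For $k\in\mathcal K$ put $\zeta_k=\sigma\sum_Ik_I\Lambda_I$. By orthogonality,
\[
 \|\zeta_k'\|_2^2\le\sigma^2\sum_{j<m}2^j\cdot4^{m-j}\cdot4\cdot2^j=4 .
\]
For $0\le i\le n$ define
\[
 T_i(k)=\frac1{24}\int_0^{i/n}\big(1+(\zeta_k'+1)^2\big)\,du,\qquad
 T_{n+i}(k)=T_n(k)+\frac1{24}\int_0^{i/n}\big(1+(\zeta_k'-1)^2\big)\,du .
\]
These are quadratic polynomials in $k$. They satisfy $T_i-T_{i-1}\ge1/(24n)$ for $1\le i\le2n$, and $T_{2n}\le1/2$. Moreover,
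\[
 T_i-T_{n+i}+T_n=\zeta_k(i/n)/6,\qquad0\le i\le n .
\]
If $k\ne\tilde k$, then $|\beta_I(\zeta_k-\zeta_{\tilde k})|\ge\sigma$ for some $I$. So $|\zeta_k-\zeta_{\tilde k}|\ge\sigma/2$ at some grid point, and
\begin{equation}\label{eq:positions}
 \max_i|T_i(k)-T_i(\tilde k)|\ge\theta\coloneqq\sigma/36 .
\end{equation}

Let $x_k$ be the path with a tent of height $\eta=(\theta/2)^\alpha$ on each of the disjoint intervals $[T_i(k)-\theta,T_i(k)]$, $1\le i\le2n$, and equal to zero elsewhere. Then $x_k\in\mathcal B$.

If $\|x_k-x_{\tilde k}\|_\infty<\eta/2$, each peak of $x_k$ lies within $\theta/4$ of a peak of $x_{\tilde k}$. The peaks of each path are more than $\theta$ apart, so this correspondence is injective and preserves the order. It therefore matches the $i$-th peak with the $i$-th peak, and \eqref{eq:positions} gives $k=\tilde k$. Thus $\Gamma=\{x_k:k\in\mathcal K\}$ has $|\mathcal K|$ elements, at mutual uniform distance at least $\eta/2$.

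\emph{Step 2: the dimension.} On $[0,3/4]$, the path $(t,x_k(t))$ has $J=6n+1$ affine pieces, and the increment over each piece is a polynomial of degree at most $2$ in $k$. By Chen's identity, every coefficient of $p_{l,x_k,i}$ is a polynomial of degree at most $2N$ in $k$.

As a function on $\mathcal K$, such a polynomial is a combination of monomials of total degree at most $2N$ in which the exponent of $k_I$ is less than $2^{m-j}$ for $I\in\mathcal I_j$. The exponent vectors of these monomials lie in $\mathcal K$. Since $2N\le mn/4$, we get
\[
 D\le J(N+1)\cdot\Big|\Big\{k\in\mathcal K:\sum_Ik_I\le mn/4\Big\}\Big| .
\]
Under the uniform law on $\mathcal K$, the $k_I$ are independent. Their sum has mean at least $(m-1)n/2$, and their squared ranges add up to at most $\sum_j2^j4^{m-j}\le2n^2$. Hoeffding's inequality gives
\[
 D\le J(N+1)\,e^{-(m-2)^2/16}\,|\Gamma| .
\]
The quantities $J$, $N$ and $\log|\Gamma|$ are all $O(m2^m)$, so \eqref{eq:count} holds for large $m$. Lemma~\ref{lem:count} with $r=\eta/2$ completes the proof.
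\end{proof}

\section{Examples}\label{sec:examples}

We finish with two models in which \eqref{eq:reg} holds for every Lipschitz payoff.
\begin{enumerate}
\item[(a)] $X$ is a one-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1/2]$, lifted as in \cite[Section~2.3]{BHRS}.
\item[(b)] $X$ solves $dX_t=b(t,X^t)\,dt+\sigma(t,X^t)\,dW_t$ with $X_0=0$ and carries its Stratonovich lift. The coefficients are bounded, measurable, and Lipschitz in the path for $\varrho_\infty$, uniformly in $t$. In this case we set $H=1/2$.
\end{enumerate}

\begin{proposition}\label{prop:fbm}
In both models, let $Y_t=F(t,X^t)$ with $|F(t,x)-F(s,y)|\le|t-s|^H+\|x-y\|_\infty$. Then
\[
 V-V_N\le C\,N^{-H}(\log N)^{(1+3H)/2},\qquad N\ge2,
\]
where $C$ depends only on the model.
\end{proposition}

\begin{proof}
In case (b) we use the Brownian filtration, which can only increase $V$.

\emph{Step 1: a Lipschitz flow.} Fix $t$. We show that $X=\Phi(X^t,Z)$ for a process $Z$ that is independent of $\F_t$ and generates, together with $\F_t$, the filtration after time $t$. The map $\Phi$ is non-anticipative in $Z$ and satisfies
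\begin{equation}\label{eq:flow}
 \E\|\Phi(x,Z)-\Phi(y,Z)\|_\infty\le L\|x-y\|_\infty
\end{equation}
with $L$ independent of $t$. In case (b), and in case (a) with $H=1/2$, let $Z$ consist of the Brownian increments after $t$, and let $\Phi(x,Z)$ be the solution that continues $x|_{[0,t]}$. Then \eqref{eq:flow} is the usual Gronwall estimate.

In case (a) with $\gamma\coloneqq\frac12-H>0$, let $0<t<u$. The prediction formula for fractional Brownian motion \cite{NP}, \cite[Theorem~3.1]{SV} states that
\[
 \E[X_u\,|\,\F_t]=X_t-\int_0^t\psi_u(s)\,dX_s,\qquad
 \psi_u(s)=\frac{\sin\pi\gamma}{\pi}\,s^\gamma(t-s)^\gamma\int_t^u\frac{z^{-\gamma}(z-t)^{-\gamma}}{z-s}\,dz .
\]
The substitution $z=t+v(t-s)$ gives
\[
 \psi_u(s)=\frac{\sin\pi\gamma}{\pi}\int_0^{(u-t)/(t-s)}\Big(\frac{s}{t+v(t-s)}\Big)^\gamma\frac{v^{-\gamma}}{1+v}\,dv .
\]
So $\psi_u$ increases from $0$ to $1$ on $[0,t]$. Integrating by parts, $\E[X_u\,|\,\F_t]=\int_0^tX_s\,d\psi_u(s)$ is an average of past values. Thus $\E[X_\cdot\,|\,\F_t]=\Pi X^t$ for a linear map $\Pi$ that is a contraction in the supremum norm, and for $t=0$ this holds with $\Pi=0$. By Gaussianity, $Z=X-\Pi X^t$ is independent of $\F_t$. We take $\Phi(x,Z)=\Pi x+Z$ and $L=1$.

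\emph{Step 2: condition \eqref{eq:reg}.} We have $U_t=u_t(X^t)$ with
\[
 u_t(x)=\sup_\tau\E\big[F\big(\tau,\Phi(x,Z)^\tau\big)\big],
\]
where $\tau$ ranges over the $[t,1]$-valued stopping times of $Z$. For stopping times on a finite grid this follows from backward induction and independence. The general case follows by refining the grid, since $Y$ is continuous. By \eqref{eq:flow}, $u_t$ is $L$-Lipschitz. After dividing the payoff by $L+1$, condition \eqref{eq:reg} holds with $\varrho=\varrho_\infty$ and $\mu(r)=r$.

\emph{Step 3: the H\"older norm.} We may assume that $N$ is large. Put $k=\log N\ge2$ and $\alpha=H-2/k\in[H/2,1/2]$. In both models $\|X_t-X_s\|_{L^k}\le C\sqrt k\,|t-s|^H$; in case (b) this is the Burkholder--Davis--Gundy inequality. By chaining, $\|X\|_\alpha$ is at most $C$ times the supremum of $|X_b-X_a|/(b-a)^\alpha$ over all dyadic intervals $[a,b]$. Hence
\[
 \E\|X\|_\alpha^k\le(C\sqrt k)^k\sum_{j\ge0}2^j2^{-jk(H-\alpha)}=2(C\sqrt k)^k .
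\]
Since $\|Y\|_\alpha\le1+\|X\|_\alpha$, Doob's inequality gives $\|\xi^*\|_{L^k}\le C'\sqrt k$ for some $C'\ge1$. With $R=eC'\sqrt k$ we obtain
\[
 \E\big[\xi^*\mathbf 1_{\{\xi^*>R\}}\big]\le R\,\E\big[(\xi^*/R)^k\big]\le R/N .
\]
Now apply case (2) of Proposition~\ref{prop:upper}. Its constant is uniform in $\alpha\in[H/2,1/2]$, and $r_N\le e^2N^{-H}(\log N)^{3H/2}$. The claim follows.
\end{proof}

\begin{remark}
The lower bounds of Section~\ref{sec:lower} are worst-case bounds over processes. They do not show that the exponent $H$ is optimal for fractional Brownian motion itself. For $H>1/2$ the prediction kernel is unbounded, and Step~1 above does not apply.
\end{remark}

\end{document}
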